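\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norma}{\lVert}{\rVert}
\DeclareMathOperator{\sbv}{SBV}
\DeclareMathOperator{\bv}{BV}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sbvv}{\sbv^{\frac12}(\R^n)}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

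\title{Thermal insulation with a prescribed heat source:\\ a short proof of existence and density estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Acampora, Cristoforoni, Nitsch and Trombetti on the optimal insulation of a heated body $\Omega\subset\R^n$, with Robin conditions on the free boundary. An optimal temperature exists, it is bounded, and it stays away from zero where it is positive; its jump set obeys uniform density estimates and is essentially closed. The global bounds follow from three truncations and one differential inequality. The lower density estimate follows from a comparison with an average over balls, without blow-up or monotonicity formula. A Lipschitz boundary is enough, and in the plane the source need not be small.

\medskip
\textsc{MSC 2020:} 35R35, 49Q20, 35J25.

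\textsc{Keywords:} thermal insulation, Robin condition, free discontinuity, density estimates
\end{abstract}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^n$ with Lipschitz boundary, a positive function $f\in L^2(\Omega)$, and two numbers $\beta,C_0>0$. To an open set $A\supseteq\Omega$ and a non-negative $v\in W^{1,2}(A)$ one associates the energy
\[
\int_A\abs{\nabla v}^2\,dx+\beta\int_{\partial A}v^2\,d\Hn-2\int_\Omega fv\,dx+C_0\abs{A\setminus\Omega}.
\]
Here $v$ is a temperature, $f$ is a heat source in the conductor $\Omega$, and $A\setminus\Omega$ is a layer of insulator of unit cost $C_0$. The boundary integral accounts for convection and produces the Robin condition $\partial_\nu v+\beta v=0$ on $\partial A$. The minimization in $(A,v)$ was studied by Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT}. The case of a given temperature in $\Omega$ goes back to Bucur and Luckhaus \cite{BL} and to Caffarelli and Kriventsov \cite{CK}.

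Extending $v$ by zero leads to the relaxed functional
\begin{gather*}
\F(v)=\E(v)-2\int_\Omega fv\,dx+C_0\abs{\{v>0\}\setminus\Omega},\\
\E(v)=\int_{\R^n}\abs{\nabla v}^2\,dx+\beta\int_{J_v}\left(\overline v^2+\underline v^2\right)d\Hn,
\end{gather*}
and to the problem
\begin{equation}\label{problem}
\inf\left\{\F(v)\;\middle|\; v\in\sbvv\cap W^{1,2}(\Omega)\right\}.
\end{equation}
The notation is explained in Section~\ref{tools}. Our purpose is to give a simple proof of the following two results.

\begin{teor}\label{main1}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary, and let $f\in L^2(\Omega)$ be positive almost everywhere. Then the infimum in \eqref{problem} is attained. If moreover $f\in L^p(\Omega)$ for some $p>n$, there is $M=M(\Omega,f,p,\beta,C_0)$ such that $\norma{u}_\infty\le M$ for every minimizer $u$.
\end{teor}

\begin{teor}\label{main2}
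Let $n$, $\Omega$ and $f$ be as in Theorem~\ref{main1}, with $f\in L^p(\Omega)$ and $p>n$. There are positive constants $\delta_0,c,C$, depending only on $\Omega,f,p,\beta,C_0$, such that every minimizer $u$ of \eqref{problem} satisfies
\begin{gather}
u\ge\delta_0\qquad\text{almost everywhere in }\Omega\cup\{u>0\},\label{eq:main-low}\\
c\,r^{n-1}\le\Hn(J_u\cap B_r(x))\le C\,r^{n-1}\qquad\text{for }x\in\overline{J_u},\quad 0<r<d(x,\partial\Omega),\label{eq:main-dens}\\
\Hn\left(\overline{J_u}\setminus J_u\right)=0.\label{eq:main-closed}
\end{gather}
\end{teor}

These are Theorems 1.1 and 1.2 of \cite{ACNT} (we refer throughout to the arXiv version), with two hypotheses removed. There $\partial\Omega$ is of class $C^{1,1}$ and, for $n=2$, the norm $\norma{f}_{2,\Omega}$ must lie below a threshold given by a Robin eigenvalue. The proof is simplified in three places.

\emph{Existence.} In \cite{ACNT} coercivity comes from the Faber--Krahn inequality in $\sbv^{1/2}$. We use only the Sobolev inequality in $\bv$, through the computation of \cite[Lemma 3.5]{ACNT}. Keeping track of how its constant depends on the volume gives coercivity in all dimensions.

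\emph{The bound from below.} In \cite{ACNT} this takes two successive arguments. The first, inside $\Omega$, uses the competitor $\max\{u,t\}$ and Hopf's lemma. The second, outside $\Omega$, uses the competitor $u\chi_{\{u>t\}}$ and the differential inequality of \cite[Section 3]{CK}. We merge the two competitors and run the argument of \cite{CK} once, with no barrier.

\emph{The lower density estimate.} For this step \cite{ACNT} refers to \cite[Section 5]{CK}, which adapts the proof by contradiction and compactness of De Giorgi, Carriero and Leaci \cite{DCL}. Other known routes are the monotonicity formula of \cite{BL} and, for the planar Mumford--Shah functional, the argument of De Lellis and Focardi \cite{DF}. We prove the estimate directly. When the jump set is small, a truncation of $u$ almost has the mean value property, so its average over balls is a good competitor without jumps. The general scheme (truncation, decay, iteration) is that of \cite{DCL}, and the choice of a gluing layer by averaging is a classical device of De Giorgi. Replacing a function with small jump set by a mollification, glued across a thin layer, is also the idea of Chambolle, Conti and Iurlano \cite{CCI}. Our decay estimate holds in balls that meet $\partial\Omega$ as well. We need this for \eqref{eq:main-closed}, since \eqref{eq:main-dens} says nothing about $\overline{J_u}\cap\partial\Omega$.

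Theorem~\ref{main1} is proved in Section~\ref{existence} and Theorem~\ref{main2} in Section~\ref{estimates}. Apart from textbook material, the only result we quote is the compactness theorem for the space $\sbv^{1/2}$, which is the starting point of \cite{ACNT} too.

\section{Notation and tools}\label{tools}

Our reference for $\bv$ and $\sbv$ functions is \cite{AFP}, and we use freely the chain rule and the pasting of two functions along the boundary of a set of finite perimeter \cite[Theorems 3.99 and 3.84]{AFP}. We write $\abs{G}$ for the Lebesgue measure of $G$, $\partial^*G$ for its essential boundary, $P(G;D)=\Hn(\partial^*G\cap D)$ for its perimeter in $D$, and $P(G)=P(G;\R^n)$. The volume of the unit ball of $\R^k$ is $\omega_k$. The approximate upper and lower limits of a function $v$ are $\overline v$ and $\underline v$, its jump set is $J_v=\{\underline v<\overline v\}$, and $K_v=\overline{J_v}$. We extend $f$ by zero and set
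\[
q=\frac{2n}{n-1}.
\]

\begin{defi}
The space $\sbvv$ consists of the non-negative $v\in L^2(\R^n)$ such that $v^2\in\sbv(\R^n)$. For such $v$ one puts $\nabla v=\nabla(v^2)/(2v)$ on $\{v>0\}$ and $\nabla v=0$ elsewhere.
\end{defi}

\begin{teor}[Bucur and Giacomini {\cite[Section 3]{BG}}]\label{compact}
Let $v_k\in\sbvv$ with $\E(v_k)+\norma{v_k}_2$ bounded. Then a subsequence converges in $L^2_\loc(\R^n)$ to some $v\in\sbvv$, and along it $\E(v)\le\liminf\E(v_k)$.
\end{teor}

We record four standard facts in the form in which they will be used.

\emph{Coarea formula.} If $v\in\sbvv$, then $\{v>t\}$ has finite perimeter for a.e.\ $t>0$, and $\overline v=\underline v=t$ on $\partial^*\{v>t\}\setminus J_v$. By \cite[Theorem 3.40]{AFP} applied to $v^2$, for every Borel function $\phi\ge0$,
\begin{equation}\label{eq:coarea}
\int_{\R^n}\phi(v)\abs{\nabla v}\,dx=\int_0^\infty\phi(t)\,\Hn(\partial^*\{v>t\}\setminus J_v)\,dt.
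\end{equation}

\emph{Subsets of $\Omega$.} By the trace theorem \cite[Theorem 3.87]{AFP}, every $G\subseteq\Omega$ of finite perimeter satisfies
\begin{equation}\label{eq:trace}
P(G)\le C(\Omega)\left(P(G;\Omega)+\abs G\right).
\end{equation}
The isoperimetric inequality $\abs G\le C(n)\abs G^{1/n}P(G)$ allows us to absorb the last term when $\abs G$ is small. So there is $\eps_\Omega>0$ such that
\begin{equation}\label{eq:small}
\abs G+P(G)\le C(\Omega)P(G;\Omega)\qquad\text{if }\abs G\le\eps_\Omega.
\end{equation}

\emph{Poincar\'e inequality.} If $\phi\in\bv(B_1)$ and both $\{\phi\ge0\}$ and $\{\phi\le0\}$ have measure at least $1/A$, then
\begin{equation}\label{eq:poincare}
\norma{\phi}_{\frac n{n-1},B_1}\le C(n,A)\abs{D\phi}(B_1).
\end{equation}
Indeed, the inequality holds for $\phi-m$, where $m$ is the mean of $\phi$ \cite[Remark 3.50]{AFP}, and $\abs m\le\abs{\phi-m}$ on one of the two sets.

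\emph{Densities.} If $v\in\bv(\R^n)$ and $\Hn(J_v)<\infty$, then $J_v$ is rectifiable, so that
\begin{equation}\label{eq:dens1}
\lim_{r\to0}r^{1-n}\Hn(J_v\cap B_r(x))=\omega_{n-1}\qquad\text{for $\Hn$-a.e. }x\in J_v.
\end{equation}
If $\mu$ is a Radon measure and $\limsup_{r\to0}r^{1-n}\mu(B_r(x))\ge\eps$ at every point of a Borel set $G$, then
\begin{equation}\label{eq:dens2}
\eps\,\Hn(G)\le\omega_{n-1}\,\mu(G).
\end{equation}
See \cite[Theorems 3.78, 2.63 and 2.56]{AFP}.

The global estimates rest on the next three lemmas.

\begin{lemma}\label{sobolev}
If $v\in\sbvv$ and $m=\abs{\{v>0\}}<\infty$, then
\[
\norma v_2^2\le m^{1/n}\norma v_q^2,\qquad \norma v_q^2\le C(n,\beta)\left(1+m^{1/n}\right)\E(v).
\]
\end{lemma}
\begin{proof}
The first inequality is H\"older's. Together with the Sobolev inequality for $v^2\in\bv(\R^n)$, it gives
\[
\norma v_q^2\le C\abs{Dv^2}(\R^n)\le C\left(\norma v_2\norma{\nabla v}_2+\E(v)\right)\le\frac12\norma v_q^2+C\left(1+m^{1/n}\right)\E(v).\qedhere
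\]
\end{proof}

\begin{lemma}\label{split}
If $v\in\sbvv$ is bounded and $G$ has finite perimeter, then $v\chi_G$ and $v\chi_{\R^n\setminus G}$ belong to $\sbvv$, and
\[
\E(v\chi_G)+\E(v\chi_{\R^n\setminus G})=\E(v)+2\beta\int_{\partial^*G\setminus J_v}\overline v^2\,d\Hn.
\]
\end{lemma}
\begin{proof}
The squares of the two functions are in $\sbv$ by pasting, and the Dirichlet integrals add up. Where $G$ has density $0$ or $1$, one function has the approximate upper and lower limits of $v$ and the other has approximate limit $0$. At $\Hn$-a.e.\ point of $\partial^*G$, if $v$ has traces $(a,b)$, the two functions have traces $(a,0)$ and $(0,b)$, and together they contribute $\beta(a^2+b^2)$. On $J_v$ this is the contribution to $\E(v)$, and off $J_v$ it equals $2\beta\overline v^2$.
\end{proof}

\begin{lemma}\label{ode}
Let $y\colon[0,\infty)\to[0,A]$ be non-increasing and locally absolutely continuous, with $y\le A\abs{y'}^{1+\sigma}$ almost everywhere for some $\sigma>0$. Then $y(s)=0$ for $s\ge A(1+\sigma)/\sigma$.
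\end{lemma}
\begin{proof}
While $y>0$, the function $y^{\sigma/(1+\sigma)}$ has derivative at most $-\frac{\sigma}{1+\sigma}A^{-1/(1+\sigma)}$, and its initial value is at most $A^{\sigma/(1+\sigma)}$.
\end{proof}

\section{Existence of minimizers}\label{existence}

This section contains the proof of Theorem~\ref{main1}. Existence is Proposition~\ref{exist} and the upper bound is Proposition~\ref{upper}. From now on $c$ and $C$ are positive constants that may change from line to line and depend only on the data $\Omega,f,\beta,C_0$, and on $p$ when $f\in L^p(\Omega)$ is assumed. We may and do take $p<\infty$.

\begin{lemma}\label{apriori}
If $v\in\sbvv$ and $\F(v)\le0$, then $\E(v)+\abs{\{v>0\}}+\norma v_2\le C$.
\end{lemma}
\begin{proof}
Since $\int fv$ is finite, so are $\E(v)$ and $m=\abs{\{v>0\}}$. As $q>2$ and $\Omega$ is bounded, Lemma~\ref{sobolev} and Young's inequality give
\[
\E(v)+C_0m\le C_0\abs\Omega+C\norma f_2\norma v_q\le\frac12\E(v)+C\left(1+m^{1/n}\right).
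\]
Since $1/n<1$, this bounds $m$ and $\E(v)$. Lemma~\ref{sobolev} then bounds $\norma v_2$.
\end{proof}

\begin{prop}[Existence]\label{exist}
Problem \eqref{problem} has a minimizer.
\end{prop}
\begin{proof}
Take a minimizing sequence with $\F(v_k)\le\F(0)=0$. By Lemma~\ref{apriori} and Theorem~\ref{compact}, a subsequence converges in $L^2_\loc(\R^n)$ and almost everywhere to some $u\in\sbvv$. It is bounded in $W^{1,2}(\Omega)$, so $u\in W^{1,2}(\Omega)$. Along it the source term converges, $\E$ is lower semicontinuous, and so is the volume term by Fatou's lemma. Hence $u$ is a minimizer.
\end{proof}

Lemma~\ref{apriori} applies to every minimizer $u$. By Lemma~\ref{sobolev}, every $w\in\sbvv$ with $w\le u$ therefore satisfies
\begin{equation}\label{eq:sob}
\norma w_q^2\le C\,\E(w),\qquad\norma w_2^2\le C\abs{\{w>0\}}^{1/n}\E(w).
\end{equation}
The first of our three truncations is that of Stampacchia \cite{St}.

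\begin{prop}[Upper bound]\label{upper}
If $f\in L^p(\Omega)$ with $p>n$, there is $M$, depending only on the data, such that $u\le M$ for every minimizer $u$.
\end{prop}
\begin{proof}
For $k>0$ put $w=(u-k)_+$ and $a(k)=\abs{\{u>k\}}$. Both $w$ and $u-w=\min\{u,k\}$ are in $\sbvv\cap W^{1,2}(\Omega)$, because their squares are Lipschitz functions of $u^2$. Their jump sets lie in $J_u$, and $\min\{s,k\}^2+(s-k)_+^2\le s^2$ for $s\ge0$. Hence $\E(u-w)+\E(w)\le\E(u)$. Since $\{u-w>0\}=\{u>0\}$, the inequality $\F(u)\le\F(u-w)$ yields $\E(w)\le2\int fw$. By \eqref{eq:sob},
\[
\norma w_q^2\le C\norma f_p\norma w_q\,a(k)^{1-\frac1p-\frac1q}.
\]
The function $y(k)=\int(u-k)_+\,dx$ has $y'=-a$ almost everywhere and $y(0)\le C$, and
\[
y(k)\le\norma w_q\,a(k)^{1-\frac1q}\le C\,a(k)^{1+\frac1n-\frac1p}.
\]
As $p>n$, Lemma~\ref{ode} gives $y(M)=0$ for some $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
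Combine Propositions~\ref{exist} and~\ref{upper}.
\end{proof}

\section{Density estimates for the jump set}\label{estimates}

We turn to Theorem~\ref{main2}. Two more truncations give the bound from below (Proposition~\ref{lower}) and a bound on the support (Lemma~\ref{support}). We then prove a decay estimate (Proposition~\ref{decay}), from which the remaining assertions follow. Throughout the section $f\in L^p(\Omega)$ with $p>n$, and $u$ is a minimizer. No constant depends on $u$.

\begin{prop}[Lower bound]\label{lower}
There is $\delta_0>0$ such that $u\ge\delta_0$ almost everywhere in $\Omega\cup\{u>0\}$.
\end{prop}
\begin{proof}
For $t>0$ set
\begin{gather*}
U_t=\{u\le t\}\cap\Omega,\qquad W_t=\{0<u\le t\}\setminus\Omega,\qquad V(t)=\abs{U_t}+\abs{W_t},\\
w_t=u\chi_{\{u\le t\}},\qquad\ell(t)=\Hn(\partial^*\{u>t\}\setminus J_u).
\end{gather*}
By \eqref{eq:coarea} and Lemma~\ref{apriori}, $\int_0^\infty\ell\,dt=\norma{\nabla u}_1\le C$. Since $u\in W^{1,2}(\Omega)$, we have $\Hn(J_u\cap\Omega)=0$, and so $P(U_t;\Omega)\le\ell(t)$.

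For a.e.\ $t$ the function $v=u\chi_{\{u>t\}}+t\chi_{U_t}$ is admissible, because it equals $\max\{u,t\}$ in $\Omega$. Apply Lemma~\ref{split} first to $v$ and $U_t$, then to $u$ and $\{u>t\}$:
\[
\E(v)\le\E(u\chi_{\{u>t\}})+\beta t^2P(U_t)=\E(u)-\E(w_t)+2\beta t^2\ell(t)+\beta t^2P(U_t).
\]
Thus $\F(u)\le\F(v)$ implies
\begin{equation}\label{eq:key}
\E(w_t)+C_0\abs{W_t}+2\int_\Omega f\,(t-u)_+\,dx\le\beta t^2\left(2\ell(t)+P(U_t)\right).
\end{equation}

\emph{Step 1: $V(s)\to0$ as $s\to0$, uniformly in $u$.} Let $N(s)=\abs{W_s}+\int_{U_s}f$. For $2s<t<1$ the left side of \eqref{eq:key} is at least $c\,tN(s)$, and by \eqref{eq:trace} the right side is at most $Ct^2(\ell(t)+1)$. Dividing by $t^2$ and integrating over $t\in(2s,1)$ gives
\[
N(s)\log\frac1{2s}\le C.
\]
For every $a\in(0,1)$ we have $V(s)\le\abs{\Omega\cap\{f<a\}}+N(s)/a$. The claim follows because $f>0$ almost everywhere in $\Omega$.

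\emph{Step 2: $V$ vanishes near $0$.} Choose $t_1\in(0,1)$, independent of $u$, with $V(t_1)\le\eps_\Omega$. By \eqref{eq:small} and \eqref{eq:key}, for a.e.\ $t<t_1$,
\begin{equation}\label{eq:key2}
\E(w_t)\le Ct^2\ell(t),\qquad V(t)\le C\ell(t).
\end{equation}
Let $y(t)=t^{-2}\int_0^ts\,\ell(s)\,ds$. By \eqref{eq:coarea}, \eqref{eq:sob} and \eqref{eq:key2},
\[
y(t)\le t^{-2}\norma{w_t}_2\norma{\nabla w_t}_2\le Ct^{-2}V(t)^{\frac1{2n}}\E(w_t)\le C_1V(t)^{\frac1{2n}}\ell(t).
\]
By Step 1 we can decrease $t_1$ so that $C_1V(t_1)^{1/(2n)}\le1/4$. Then $ty'=\ell-2y\ge\ell/2$ almost everywhere in $(0,t_1)$, and the second inequality in \eqref{eq:key2} gives
\[
y\le C\ell^{1+\frac1{2n}}\le C\,(ty')^{1+\frac1{2n}}.
\]
Since $y(t_1)\le C$, Lemma~\ref{ode} applies to $s\mapsto y(t_1e^{-s})$. Hence $y(\delta_0)=0$ for some $\delta_0\in(0,t_1)$ depending only on the data. So $\ell=0$ almost everywhere in $(0,\delta_0)$, and the same holds for $V$ by \eqref{eq:key2}.
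\end{proof}

\begin{lemma}\label{support}
There is $R_1$ such that $u=0$ almost everywhere outside $B_{R_1}$.
\end{lemma}
\begin{proof}
Fix $R_0$ with $\Omega\subset B_{R_0}$. For $\rho>R_0$ put $w=u\chi_{\R^n\setminus B_\rho}$ and $y(\rho)=\norma w_2^2\le C$. By Lemma~\ref{split}, the inequality $\F(u)\le\F(u\chi_{B_\rho})$ gives, for a.e.\ $\rho$,
\[
\E(w)+C_0\abs{\{w>0\}}\le2\beta\int_{\partial B_\rho}u^2\,d\Hn=2\beta\abs{y'(\rho)}.
\]
Then $y\le C\abs{y'}^{1+1/n}$ by \eqref{eq:sob}, and Lemma~\ref{ode} applies to $y(R_0+\cdot)$.
\end{proof}

We now know that $u$ takes its values in $\{0\}\cup[\delta_0,M]$. Hence $u$ and $\chi_{\{u>0\}}$ are Lipschitz functions of $u^2$ and belong to $\sbv(\R^n)$. Moreover $\overline u\ge\delta_0$ on $J_u$, so $\Hn(J_u)\le C$. We introduce the Radon measures
\[
\lambda(G)=\Hn(J_u\cap G)+\int_G(1+f)\,dx,\qquad\mu(G)=\lambda(G)+\int_G\abs{\nabla u}^2\,dx,
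\]
and the exponents $\alpha=1-n/p>0$ and $\gamma=1/(n+1)$. From here on, minimality is used only through the next lemma.

\begin{lemma}\label{local}
\textup{(a)} Let $B$ be a ball of radius $\rho\le1$, and let $v\in\sbv(\R^n)\cap W^{1,2}(\Omega)$ satisfy $0\le v\le M$ and $v=u$ outside $B$. Then
\begin{equation}\label{eq:quasi}
\mu(B)\le C\left(\int_B\abs{\nabla v}^2\,dx+\Hn(J_v\cap\overline B)+\rho^{n-1+\alpha}\right).
\end{equation}
\textup{(b)} For every $\varphi\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:el}
\abs*{\int_{\R^n}\nabla u\cdot\nabla\varphi\,dx}\le C\int_{\R^n}\abs\varphi\,d\lambda.
\end{equation}
\textup{(c)} If $D$ is open and $\Hn(J_u\cap D)=0$, then $K_u\cap D=\emptyset$. In particular $K_u\cap\Omega=\emptyset$.
\end{lemma}
\begin{proof}
(a) In $\F(u)\le\F(v)$ the contributions from outside $\overline B$ cancel. The surface integrand is at least $\beta\delta_0^2$ for $u$ and at most $2\beta M^2$ for $v$. The source and volume terms are bounded by $C\int_B(1+f)$, and $\int_B(1+f)\le C\rho^{n-1+\alpha}$ by H\"older's inequality.

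(b) For small $\abs s$ the function $v=u+s\varphi\chi_{\{u>0\}}$ is admissible, since $\chi_{\{u>0\}}=1$ in $\Omega$. It has the same positivity set as $u$, its jump set lies in $J_u$, and its approximate limits differ from those of $u$ by at most $\abs{s\varphi}$. Therefore
\[
0\le\F(v)-\F(u)\le2s\int_{\R^n}\nabla u\cdot\nabla\varphi\,dx+C\abs s\int_{\R^n}\abs\varphi\,d\lambda+O(s^2).
\]
Let $s\to0$ from both sides.

(c) In $D$ the distributional gradient of $u$ is $\nabla u$, and \eqref{eq:el} shows that $\Delta u\in L^p_\loc(D)$. So $u\in W^{2,p}_\loc(D)$ is continuous in $D$, and $J_u$ does not meet the open set $D$.
\end{proof}

The next lemma involves no minimality. It says that a function with a small jump set and an almost divergence-free gradient is, after truncation, close to its own averages. We truncate around a Sobolev function $z$, rather than a constant, so as to be able to leave $u$ unchanged in $\Omega$.

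\begin{lemma}\label{approx}
Let $A\ge1$ and $0<h\le\min\{1,E\}$. Let $w\in\sbv(B_1)$ and $z\in W^{1,2}(B_1)$ be such that both $\{w\ge z\}$ and $\{w\le z\}$ have measure at least $1/A$, and
\begin{gather*}
\int_{B_1}\left(\abs{\nabla w}^2+\abs{\nabla z}^2\right)dx\le AE,\qquad\Hn(J_w)\le Ah,\\
\abs*{\int_{B_1}\nabla w\cdot\nabla\varphi\,dx}\le Ah\norma\varphi_\infty\qquad\text{for all }\varphi\in C_c^\infty(B_1).
\end{gather*}
Put $L=\sqrt{E/h}$ and $\tilde w=\max\{z-L,\min\{w,z+L\}\}$. For $y\in B_{1/2}$ let $g(y)$ be the mean of $\tilde w$ over $B_{1/2}(y)$. Then $g$ is Lipschitz and, with $C=C(n,A)$,
\[
\norma{\nabla g}_{\infty,B_{1/2}}^2\le CE,\qquad\abs{\{\tilde w\ne w\}}+\int_{B_{1/2}}\abs{\tilde w-g}^2\,dx\le Ch^\gamma E.
\]
\end{lemma}
\begin{proof}
The function $\phi=\tilde w-z$ is the truncation of $w-z$ at the levels $\pm L$. Inequality \eqref{eq:poincare} applied to $\phi\abs\phi$ gives
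\[
\norma\phi_q^2\le C\left(\norma\phi_2\norma{\nabla\phi}_2+L^2\Hn(J_w)\right)\le C\left(\norma\phi_q\sqrt E+E\right),
\]
so that $\norma\phi_q\le C\sqrt E$. By Chebyshev's inequality,
\[
\abs{\{\tilde w\ne w\}}\le L^{-q}\norma\phi_q^q\le Ch^{\frac n{n-1}},
\]
which is at most $Ch$ and also at most $Ch^\gamma E$. Let $m$ be the mean of $z$. The Sobolev--Poincar\'e inequality for $z$ gives $\norma{\tilde w-m}_{q,B_1}\le C\sqrt E$. By Jensen's inequality the same bound holds for $\norma{g-m}_{q,B_{1/2}}$. Hence
\begin{equation}\label{eq:Lq}
\norma{\tilde w-g}_{q,B_{1/2}}\le C\sqrt E.
\end{equation}

Write $D\tilde w=\nabla w\,dx+\sigma$. The measure $\sigma$ consists of $(\nabla z-\nabla w)\,dx$ on $\{\tilde w\ne w\}$ and of jumps of size at most $2L$ on $J_w$. Thus
\[
\abs\sigma(B_1)\le C\sqrt E\,\abs{\{\tilde w\ne w\}}^{1/2}+2L\,\Hn(J_w)\le C\sqrt{Eh}.
\]
In particular $\abs{\nabla g}\le\abs{D\tilde w}(B_1)/\abs{B_{1/2}}\le C\sqrt E$.

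Let $\Gamma$ be the fundamental solution of $\Delta$, let $\omega=\chi_{B_{1/2}}/\abs{B_{1/2}}$, and put $\psi=\Gamma-\omega*\Gamma$. By the mean value property $\psi$ vanishes outside $B_{1/2}$, so $\psi\in W^{1,1}(\R^n)$. Given $\zeta\in C_c^\infty(B_{1/2})$ with $\abs\zeta\le1$, the function $\varphi=\psi*\zeta$ belongs to $C_c^\infty(B_1)$ and satisfies $\Delta\varphi=\zeta-\omega*\zeta$ and $\abs\varphi+\abs{\nabla\varphi}\le C$. Therefore
\[
\int(\tilde w-g)\zeta\,dx=\int\tilde w\,\Delta\varphi\,dx=-\int\nabla w\cdot\nabla\varphi\,dx-\int\nabla\varphi\cdot d\sigma\le Ch+C\sqrt{Eh}.
\]
This proves $\norma{\tilde w-g}_{1,B_{1/2}}\le C\sqrt{Eh}$. Since $\frac12=\gamma+\frac{1-\gamma}q$, interpolation with \eqref{eq:Lq} gives $\norma{\tilde w-g}_{2,B_{1/2}}^2\le C(Eh)^\gamma E^{1-\gamma}=Ch^\gamma E$.
\end{proof}

For $x\in\R^n$ and $r>0$ define
\[
E(x,r)=r^{1-n}\mu(B_r(x)),\qquad h(x,r)=r^{1-n}\lambda(B_r(x)),
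\]
and note that $0<h(x,r)\le E(x,r)$.

\begin{prop}[Decay]\label{decay}
There are $r_0,\tau_0\in(0,1)$ and $C_2$ such that, if $x\in\R^n$, $0<r\le r_0$, $0<\tau\le\tau_0$ and $h(x,r)\le1$, then
\begin{equation}\label{eq:decay}
E(x,\tau r)\le C_2\,\tau E(x,r)+C_2\,\tau^{-2n-1}\left(h(x,r)^\gamma E(x,r)+r^\alpha\right).
\end{equation}
\end{prop}
\begin{proof}
Choose $r_0<1$ and $\Lambda$ so that, in the ball of radius $r_0$ around any point of $\partial\Omega$, the set $\Omega$ is the subgraph of a $\Lambda$-Lipschitz function. Put $\kappa=1/(6+12\Lambda)$ and $\tau_0=\kappa/4$, and write $E=E(x,r)$, $h=h(x,r)$.

\emph{Step 1: choice of $z$.} We claim that there are $R\in\{\kappa r,2\kappa r\}$ and $Z\in W^{1,2}(B_R(x))$ with
\[
0\le Z\le M,\qquad Z=u\ \text{ in }\Omega\cap B_R(x),\qquad\int_{B_R(x)}\abs{\nabla Z}^2\le C\int_{B_r(x)}\abs{\nabla u}^2,
\]
and such that both $\{u\ge Z\}$ and $\{u\le Z\}$ have measure at least $cR^n$ in $B_R(x)$.

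If $B_{\kappa r}(x)$ does not meet $\partial\Omega$, take $R=\kappa r$. Let $Z=u$ if this ball lies in $\Omega$, and let $Z$ be a median of $u$ in the ball if it lies outside $\Omega$. If instead $B_{\kappa r}(x)$ contains a point $x_0\in\partial\Omega$, take $R=2\kappa r$ and extend $u|_\Omega$ by reflection: in coordinates centred at $x_0$ in which $\Omega$ is $\{\xi_n<\Phi(\xi')\}$, put
\[
Z(\xi)=u\left(\xi',\min\{\xi_n,\,2\Phi(\xi')-\xi_n\}\right).
\]
The reflection preserves volume and is $(1+2\Lambda)$-Lipschitz, so it maps $B_R(x)\subset B_{3\kappa r}(x_0)$ into $B_{r/2}(x_0)\subset B_r(x)$. This gives the gradient bound. Finally $Z=u$ on $\Omega\cap B_{\kappa r}(x_0)\subset B_R(x)$, a set of measure at least $cR^n$. The claim is proved.

Now rescale by $w(y)=R^{-1/2}u(x+Ry)$ and $z(y)=R^{-1/2}Z(x+Ry)$. Dirichlet integrals and measures of jump sets are multiplied by $R^{1-n}$. By \eqref{eq:el}, for $\varphi\in C_c^\infty(B_1)$,
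\[
\abs*{\int_{B_1}\nabla w\cdot\nabla\varphi\,dy}\le CR^{\frac32-n}\lambda(B_R(x))\norma\varphi_\infty\le Ch\norma\varphi_\infty.
\]
So Lemma~\ref{approx} applies with $A\le C$. Let $\tilde w$ and $g$ be the functions it provides.

\emph{Step 2: comparison.} Put $\theta=\tau r/R$ and $s=\theta^{n+1}$, so that $\tau\le\theta\le\tau/\kappa\le1/4$. For $\rho\in(\theta,2\theta)$ let $S_\rho=\{\rho-s\le\abs y\le\rho\}$, let $\eta(y)=\min\{1,(\rho-\abs y)_+/s\}$, and define
\[
v=\eta g+(1-\eta)\tilde w\quad\text{in }B_\rho,\qquad v=w\quad\text{outside }B_\rho.
\]
Since $\tilde w$ lies between $w$ and $z$, we have $0\le v\le R^{-1/2}M$. In the rescaled copy of $\Omega$ we have $\tilde w=w$, so there $v=w+\eta(g-w)$ is a $W^{1,2}$ function. Thus $v$, scaled back, can be used in \eqref{eq:quasi}.

In $B_{\rho-s}$ the function $v=g$ has no jumps, and in the rest of $B_\rho$ it jumps only on $J_w$, up to an $\Hn$-null set. For a.e.\ $\rho$, $\Hn$-almost every point of $\partial B_\rho$ is a Lebesgue point of $w$ and $\tilde w$, and then $v$ jumps on $\partial B_\rho$ only where $\tilde w\ne w$. As $B_{\tau r}(x)\subset B_{\rho R}(x)$, inequality \eqref{eq:quasi} gives
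\begin{multline*}
c\,\theta^{n-1}E(x,\tau r)\le\int_{B_\rho}\abs{\nabla g}^2\,dy+\int_{S_\rho}\left(\abs{\nabla\tilde w}^2+s^{-2}\abs{\tilde w-g}^2\right)dy\\
+\Hn(J_w\cap S_\rho)+\Hn(\partial B_\rho\cap\{\tilde w\ne w\})+r^\alpha.
\end{multline*}
We average over $\rho\in(\theta,2\theta)$. Each point belongs to $S_\rho$ for a set of radii of length at most $s$, and $\abs{\nabla\tilde w}\le\abs{\nabla w}+\abs{\nabla z}$. By Lemma~\ref{approx} and $h\le E$,
\[
c\,\theta^{n-1}E(x,\tau r)\le\theta^nE+\frac s\theta\left(E+s^{-2}h^\gamma E\right)+\frac1\theta\,h^\gamma E+r^\alpha.
\]
Since $s=\theta^{n+1}$ and $\theta$ is comparable to $\tau$, this gives \eqref{eq:decay}.
\end{proof}

\begin{prop}[Lower energy density]\label{density}
There are $\eps>0$ and $r_1\in(0,r_0]$ such that $E(x,r)\ge\eps$ for all $x\in K_u$ and $0<r\le r_1$.
\end{prop}
\begin{proof}
Choose in turn $\tau\le\tau_0$, $\eps_1<\min\{1,\omega_{n-1}\}$ and $r_1\le r_0$ so that
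\[
C_2\tau\le\frac13,\qquad C_2\tau^{-2n-1}\eps_1^\gamma\le\frac13,\qquad C_2\tau^{-2n-1}r_1^\alpha\le\frac{\eps_1}3.
\]
By \eqref{eq:decay} and $h\le E$, if $\rho\le r_1$ and $E(y,\rho)\le\eps_1$, then $E(y,\tau\rho)\le\eps_1$.

Put $\eps=2^{1-n}\eps_1$, and suppose that $E(x,r)<\eps$ for some $r\le r_1$. Every $y\in B_{r/2}(x)$ satisfies $E(y,r/2)\le\eps_1$, and hence $E(y,\tau^kr/2)\le\eps_1<\omega_{n-1}$ for all $k\ge0$. By \eqref{eq:dens1}, $\Hn(J_u\cap B_{r/2}(x))=0$. Then $x\notin K_u$ by Lemma~\ref{local}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The bound \eqref{eq:main-low} is Proposition~\ref{lower}.

Let $x\in K_u$ and $0<r<d(x,\partial\Omega)$. By Lemma~\ref{local}(c) the ball $B_r(x)$ does not meet $\Omega$. If $r\le1$, then \eqref{eq:quasi} with $v=u\chi_{\R^n\setminus B_r(x)}$ gives $E(x,r)\le C$. If $r>1$, then $\Hn(J_u)\le C\le Cr^{n-1}$. This proves the upper bound in \eqref{eq:main-dens}.

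Suppose that $r\le r_1$. Either $h(x,r)>1$, or Propositions~\ref{decay} and~\ref{density} and the bound $E(x,r)\le C$ give, for every $\tau\le\tau_0$,
\[
\eps\le E(x,\tau r)\le C\tau+C\tau^{-2n-1}\left(h(x,r)^\gamma+r^\alpha\right).
\]
Fix $\tau$ with $C\tau\le\eps/3$, and then $r_2\le r_1$ with $C\tau^{-2n-1}r_2^\alpha\le\eps/3$. In both cases $h(x,r)\ge c$ when $r\le r_2$. Since $f=0$ in $B_r(x)$, we have $h(x,r)=r^{1-n}\Hn(J_u\cap B_r(x))+\omega_nr$. After decreasing $r_2$, this proves the lower bound in \eqref{eq:main-dens} for $r\le r_2$. By Lemma~\ref{support} we have $d(x,\partial\Omega)\le C$. So the bound extends to $r_2<r<d(x,\partial\Omega)$, with a smaller constant, because $B_r(x)\supset B_{r_2}(x)$.

Finally, Proposition~\ref{density} holds at every point of $K_u$, including those on $\partial\Omega$. By \eqref{eq:dens2}, $\Hn(G)\le C\mu(G)$ for every Borel set $G\subseteq K_u$. Since $K_u$ is compact, $\Hn(K_u)<\infty$, and so $\abs{K_u}=0$. Hence $\mu(K_u\setminus J_u)=0$ by the definition of $\mu$, and \eqref{eq:main-closed} follows.
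\end{proof}

\begin{oss}
The regularity of $\partial\Omega$ enters only through the trace inequality \eqref{eq:trace} and Step 1 of Proposition~\ref{decay}. In that proposition the Robin term matters only through \eqref{eq:quasi} and \eqref{eq:el}. In particular the surface energies of $u$ and of the competitor need only be compared up to a multiplicative constant, and no convergence of energies has to be proved.
\end{oss}

\end{document}
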